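\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}
\title[Surgery and the second Yamabe invariant]{A short proof of the surgery formula for the second Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact manifold of dimension $n\geq 3$ whose second Yamabe invariant $\sigma_2(M)$ is positive, and let $N$ result from a surgery of codimension at least $3$ on $M$. El Sayed proved that $\sigma_2(N)\geq\min(\sigma_2(M),\Lambda_n)$, where $\Lambda_n>0$ depends only on $n$. We derive this formula directly from the min-max principle and the Euclidean inequalities of Sobolev and Hardy. No nonlinear equation is solved and no blow-up analysis is needed. The same argument applies to every eigenvalue of the Yamabe operator.
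\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{The Yamabe operator, its eigenvalues and the invariants $\sigma_j(M)$}\\
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq 3$, without boundary and possibly disconnected. Its \emph{Yamabe operator} is
$$L_g:=a\Delta_g+\Scal_g,\qquad a:=\frac{4(n-1)}{n-2}.$$
We put $p:=\frac{2n}{n-2}$ and
$$Q_g(u):=\int_M\left(a|du|^2+\Scal_g u^2\right)dv_g.$$
The \emph{Yamabe constant} $\mu(M,g)$ is the infimum of $Q_g(u)/\|u\|_{L^p}^2$ over the smooth functions $u\not\equiv0$, and the \emph{Yamabe invariant} is $\sigma(M):=\sup_g\mu(M,g)$. The latter is positive exactly when $M$ has a metric of positive scalar curvature. By the work of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY}, this property survives surgeries of codimension at least $3$. After Kobayashi \cite{Ko} and Petean--Yun \cite{PY}, Ammann, Dahl and Humbert found the following quantitative version.

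\begin{thm}[\cite{ADH}]\label{adh}
For $0\leq k\leq n-3$ there is a constant $\Lambda_{n,k}>0$ such that $\sigma(N)\geq\min(\sigma(M),\Lambda_{n,k})$ whenever $N$ results from a $k$-dimensional surgery on $M$.
\end{thm}

\noindent Now let $\lambda_1(g)\leq\lambda_2(g)\leq\cdots$ be the eigenvalues of $L_g$. Following Ammann and Humbert \cite{AH} and El Sayed \cite{ES}, we set
$$\mu_j(M,g):=\inf_{\tilde g\in[g]}\lambda_j(\tilde g)\Vol(M,\tilde g)^{2/n},\qquad \sigma_j(M):=\sup_g\mu_j(M,g).$$
The number $\sigma_2(M)$ is the \emph{second Yamabe invariant}. The main theorem of \cite{ES} is the case $j=2$ of the result proved here.

\begin{thm}\label{main}
For each $n\geq3$ there is a constant $\Lambda_n>0$ with the following property. Let $j\geq1$ and let $M$ be a compact $n$-manifold with $\sigma_j(M)>0$. If $N$ results from a surgery of dimension $k\in\{0,\dots,n-3\}$ on $M$, then
$$\sigma_j(N)\geq\min(\sigma_j(M),\Lambda_n).$$
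\end{thm}

\noindent The proof in \cite{ES}, which is the only earlier one we know for $j=2$, builds on that of Theorem \ref{adh}. It equips $N$ with the metrics of \cite{ADH}, takes solutions of the nonlinear equation associated with $\mu_2$, and examines their possible limits. This requires a blow-up analysis, $L^2$-estimates on the neck, energy bounds for solutions on model spaces and a removal of singularities. One must also keep two limit eigenfunctions independent, which is done differently according to the sign of $\mu(M,g)$.

Our strategy is to estimate the quadratic form on arbitrary functions. We give the handle a warped product metric $b+\rho^2\sigma^{n-k-1}$ with $|d\rho|\leq1$, and we use three observations.
\begin{itemize}
\item One integration by parts removes $\rho''$ from the Yamabe form. What remains dominates $\int(|du|^2+\rho^{-2}u^2)$, because $a>4$ and $n-k\geq3$.
\item In charts, the map $(x,y)\mapsto(x,\rho(x)y)$ embeds the handle in $\R^n$ with bounded distortion, however thin the handle is. This gives a Sobolev constant depending only on $n$.
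\item A logarithmic cut-off splits a function on $N$ into a function on $M$ and a function on the handle, with an error controlled by Hardy's inequality. The $j-1$ linear conditions of the min-max principle are imposed on the first piece only.
\end{itemize}
The proof occupies Sections \ref{sec.surgery} to \ref{sec.main} and uses no result of \cite{ES}, \cite{ADH} or \cite{GL}. For $j=1$ it reproves the positive case of Theorem \ref{adh}, with the constant $\Lambda_n$.

The tools are classical. The shape of the handle goes back to \cite{GL}. B\"ar and Dahl \cite{BD} used cut-off functions and the min-max principle to follow the spectrum of $L_g$ through a surgery. They control one metric on $N$, whereas $\mu_j$ involves a whole conformal class. Patching Sobolev inequalities by a partition of unity is Aubin's method \cite{Au}. Akutagawa, Carron and Mazzeo \cite{ACM} use it, along with Hardy inequalities, on stratified spaces. A uniform bound for the Yamabe constant of a capped three-dimensional horn, similar in spirit to Proposition \ref{handle}, appears in Zhang's work on the Ricci flow \cite{Zh}.

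Like the statement in \cite{ES}, Theorem \ref{main} does not specify $\Lambda_n$. Section \ref{sec.constants}, which is not needed for its proof, shows that the method also gives a good constant: it recovers the $\Lambda_{n,k}$ of \cite{ADH} when $k\leq n-4$ or $n\leq6$.

\section{Surgery and quadratic forms}\label{sec.surgery}

\noindent We write $\xi^d$ for the Euclidean metric of $\R^d$ and $\sigma^d$ for the round metric of $S^d$. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $|\chi'|\leq2$.

\subsection{Surgery on manifolds}
Put $m:=n-k-1\geq2$ and fix a metric $g$ on $M$. The surgery is determined by an embedded sphere $S\cong S^k$ and a trivialization of its normal bundle, which can be taken orthonormal without changing the diffeomorphism type of $N$. Let $r$ be the distance to $S$, let $U(R):=\{r<R\}\subset M$, and let $h$ be the metric induced on $S$. For some $R_0\in(0,1)$, the normal exponential map identifies $\overline{U(R_0)}$ with $S^k\times\overline{B^{m+1}(R_0)}$. There
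\begin{equation}\label{tube}
g=h+\xi^{m+1}+T=h+dr^2+r^2\sigma^m+T,
\end{equation}
where $T$ is a smooth symmetric tensor which vanishes along $S$.

On $X:=\R^{k+1}$ we set $r:=|x|-2$, so that $X\setminus\{0\}=S^k\times(-2,\infty)$. We fix any metric $b$ on $X$ which equals $h+dr^2$ on $\{r\geq-1\}$. For $0<R\leq R_0$, the \emph{handle} is
$$H(R):=\{x\in X: r<R\}\times S^m\cong B^{k+1}\times S^m.$$
Then $N$ is the union of $M\setminus S$ and $H(R_0)$, glued along their common open subset $S^k\times(0,R_0)\times S^m$.

\subsection{Standard facts}
For smooth compactly supported functions $w$ we have the inequalities of Sobolev and Hardy,
$$\|w\|_{L^p(\R^n)}^2\leq C_n\int_{\R^n}|dw|^2,\qquad
\int_{\R^d}\frac{w^2}{|x|^2}\leq\frac{4}{(d-2)^2}\int_{\R^d}|dw|^2\quad(d\geq3).$$
If finitely many smooth functions $\psi_i$ satisfy $\sum\psi_i^2=1$, then
\begin{equation}\label{ims}
\sum_i|d(\psi_iu)|^2=|du|^2+u^2\sum_i|d\psi_i|^2,\qquad
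\|u\|_{L^p}^2\leq\sum_i\|\psi_iu\|_{L^p}^2.
\end{equation}
The identity, known as the IMS localization formula \cite{CFKS}, follows from $\sum\psi_i\,d\psi_i=0$. The inequality is the triangle inequality in $L^{p/2}$.

Finally, as in \cite{AH} (see also \cite{HPP}), we regard the conformal factor as a weight. For a smooth function $V>0$ we have $\Vol(M,Vg)^{2/n}=\|V\|_{L^{n/2}(g)}$, and the min-max principle takes the following form.

\begin{lemma}\label{minmax}
We have $\lambda_j(Vg)\geq\lambda$ if and only if $Q_g(u)\geq\lambda\int_MVu^2\,dv_g$ for all $u$ in some subspace of $C^\infty(M)$ of codimension at most $j-1$.
\end{lemma}

\noindent\textbf{Proof:} If $u=V^{(n-2)/4}v$, then $Q_g(u)=Q_{Vg}(v)$ and $\int Vu^2dv_g=\int v^2dv_{Vg}$. So we may assume $V=1$. If $\lambda_j\geq\lambda$, take the orthogonal complement of the first $j-1$ eigenfunctions. Conversely, a subspace of codimension at most $j-1$ contains a nonzero combination of the first $j$ eigenfunctions. \qed

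\section{Estimates on the handle}\label{sec.handle}

\begin{definition}
A \emph{profile} is a smooth function $\varphi:\R\to(0,\infty)$ with $0\leq\varphi'\leq1$, which is constant on $(-\infty,-1]$ and satisfies $\varphi(s)=s$ for $s\geq1$.
\end{definition}

\noindent Fix a profile, for instance $\varphi(s)=1-\int_s^1\chi$. For $0<3\theta<R\leq R_0$ we define on $H(R_0)$
$$\rho:=\theta\,\varphi(r/\theta),\qquad G:=b+\rho^2\sigma^m,\qquad
E(u):=\int\left(|du|_G^2+\rho^{-2}u^2\right)dv_G.$$
Writing $\rho'=d\rho/dr$, we have $|d\rho|_b=\rho'\leq1$. Moreover $\rho$ is constant for $r\leq-\theta$, equals $r$ for $r\geq\theta$, and is at most $R$ on $H(R)$. In particular,
\begin{equation}\label{lower}
\int u^2\,dv_G\leq R^2E(u)\qquad\text{for }u\in C_c^\infty(H(R)).
\end{equation}
From now on, $C$ stands for constants which may depend on $g$, $b$ and the surgery, but not on $\theta$, $R$ or $u$.

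\begin{lemma}\label{hardy}
Let $\kappa:=1-2/\sqrt a>0$. For all $u\in C_c^\infty(H(R))$,
$$Q_G(u)\geq(2\kappa-CR^2)E(u).$$
\end{lemma}

\noindent\textbf{Proof:} Since $b=h+dr^2$ on the support of $d\rho$, the formulas for a warped product read
$$dv_G=\rho^m\,dv_b\,dv_{\sigma^m},\qquad
\Scal_G=\Scal_b-2m\frac{\rho''}{\rho}+m(m-1)\frac{1-\rho'^2}{\rho^2}.$$
Integrating by parts in $r$, we find
$$-\int\frac{\rho''}{\rho}u^2\,dv_G=\int\Big((m-1)\frac{\rho'^2}{\rho^2}u^2+2\frac{\rho'}{\rho}u\,\partial_ru\Big)dv_G.$$
With $A:=m(m-1)(1+\rho'^2)$, this gives
\begin{equation}\label{firstorder}
Q_G(u)=\int\Big(a|du|^2+4m\frac{\rho'}{\rho}u\,\partial_ru+A\frac{u^2}{\rho^2}+\Scal_bu^2\Big)dv_G.
\end{equation}
As $\rho'^2\leq1$ and $m\geq2$, we have $A\geq2m(m-1)\rho'^2\geq m^2\rho'^2$. Hence
$$\Big|4m\frac{\rho'}{\rho}u\,\partial_ru\Big|\leq4\sqrt A\,\frac{|u|}{\rho}\,|du|
\leq\frac{2}{\sqrt a}\Big(a|du|^2+A\frac{u^2}{\rho^2}\Big).$$
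Both $a$ and $A$ are at least $2$, so the first three terms of \eqref{firstorder} contribute at least $2\kappa E(u)$. The last term is bounded by means of \eqref{lower}. \qed

\begin{lemma}\label{sobolev}
There is a constant $K_n>0$, depending only on $n$, such that for all $u\in C_c^\infty(H(R))$,
$$\|u\|_{L^p(G)}^2\leq(K_n+CR^2)E(u).$$
\end{lemma}

\noindent\textbf{Proof:} Cover the compact set $\{r\leq R_0\}\subset X$ by finitely many charts $x$ in which $\frac12|dx|^2\leq b\leq2|dx|^2$. Cover $S^m$ by finitely many charts $y$ in which $|y|\leq1$ and $\frac12|dy|^2\leq\sigma^m\leq2|dy|^2$. Choose subordinate smooth functions with $\sum\alpha_i^2=1$ on $\{r\leq R_0\}$ and $\sum\beta_l^2=1$ on $S^m$. These choices are independent of $\theta$ and $R$, and those on $S^m$ depend only on $m$.

On a product of two charts, $\Phi(x,y):=(x,\rho(x)y)$ is a diffeomorphism onto an open subset of $\R^n$, and
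$$\Phi^*\xi^n=|dx|^2+|\rho\,dy+y\,d\rho|^2.$$
Since $|y\,d\rho|^2\leq b\leq2|dx|^2$ as quadratic forms, $\Phi^*\xi^n$ lies within a factor $5$ of $|dx|^2+\rho^2|dy|^2$, hence within a factor $10$ of $G$. The Euclidean Sobolev inequality therefore gives $\|w\|_{L^p(G)}^2\leq K\int|dw|^2dv_G$ for each $w=\alpha_i\beta_lu$, with $K$ depending only on $n$. By \eqref{ims},
$$\|u\|_{L^p(G)}^2\leq K\int\Big(|du|^2+\frac{u^2}{\rho^2}\sum_l|d\beta_l|_{\sigma^m}^2+u^2\sum_i|d\alpha_i|_b^2\Big)dv_G.$$
The first sum is bounded in terms of $m$, hence of $n$. The second is bounded by $C$, and \eqref{lower} ends the proof. \qed

\section{Main Theorem}\label{sec.main}

\noindent Theorem \ref{main} follows from the next statement by taking the supremum over $g$.

\begin{thm}\label{principal}
Suppose that $\mu_j(M,g)>0$ and that $N$ results from a surgery of dimension $k\leq n-3$ on $M$. Then $N$ carries metrics $g_\theta$ with
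$$\liminf_{\theta\to0}\mu_j(N,g_\theta)\geq\min(\mu_j(M,g),\Lambda_n),$$
for a constant $\Lambda_n>0$ determined by $n$ alone.
\end{thm}

\subsection{Construction of the metric $g_\theta$}
On $\{r\geq\theta\}$ we have $G=h+\xi^{m+1}=g-T$ by \eqref{tube}. We define
$$g_\theta:=\begin{cases}
G&\text{on }H(\theta),\\
G+T_\theta&\text{on }\{\theta\leq r<R_0\},\\
g&\text{on }M\setminus U(2\theta),
\end{cases}
\qquad\text{where }T_\theta:=\chi\Big(\frac r\theta-1\Big)T.$$
In the middle region this is a convex combination of $G$ and $g$. Thus $g_\theta$ is a smooth metric on $N$.

\subsection{A preliminary result}

\begin{prop}\label{handle}
There are constants $\Lambda_n,\gamma>0$, depending only on $n$, such that for all sufficiently small $R$, all $\theta<R/3$ and all $u\in C_c^\infty(H(R))$,
\begin{equation}\label{key}
Q_{g_\theta}(u)\geq\Lambda_n\|u\|_{L^p(g_\theta)}^2+\gamma\int\rho^{-2}u^2\,dv_{g_\theta}.
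\end{equation}
\end{prop}

\noindent\textbf{Proof:} The metrics $g_\theta$ and $G$ differ only on $\{r\geq\theta\}$. There $\rho=r$ and $G$ is the fixed metric $h+\xi^{m+1}$. The $i$-th derivatives of $\chi(r/\theta-1)$ are bounded by $Cr^{-i}$ for $i=1,2$, and $T$ is smooth and vanishes along $S$. Hence
$$|T_\theta|\leq Cr,\qquad|\nabla T_\theta|\leq C,\qquad|\nabla^2T_\theta|\leq C/r.$$
The scalar curvature is linear in the second derivatives of the metric and quadratic in the first ones. So, on $\{\theta\leq r<R\}$,
$$|\Scal_{g_\theta}|+|\Scal_G|\leq C/r\leq CR\rho^{-2}.$$
It follows that on $H(R)$
\begin{equation}\label{perturb}
\Big|\frac{dv_{g_\theta}}{dv_G}-1\Big|\leq CR,\qquad|Q_{g_\theta}(u)-Q_G(u)|\leq CR\,E(u).
\end{equation}
For $R$ small, Lemmas \ref{hardy} and \ref{sobolev} now give
\begin{equation}\label{three}
Q_{g_\theta}(u)\geq\kappa E(u),\quad\|u\|_{L^p(g_\theta)}^2\leq4K_nE(u),\quad\int\rho^{-2}u^2\,dv_{g_\theta}\leq2E(u).
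\end{equation}
We can take $\Lambda_n=\kappa/(8K_n)$ and $\gamma=\kappa/4$. \qed

\subsection{Proof of Theorem \ref{principal}}\label{sec.proof}
Fix $R$ as in Proposition \ref{handle} and let $\theta<R/6$.

\medskip
\noindent\textbf{Step 1: Splitting the quadratic form.}
Let $v\in C^\infty(M)$. Multiply $v$ by a fixed cut-off function, supported in $U(R_0)$ and equal to $1$ on $U(R_0/2)$, and apply Hardy's inequality on each normal disc. These discs have dimension $m+1\geq3$. Integrating over $S$, we get constants $C_1,C_2>0$, independent of $v$, such that
\begin{equation}\label{hardyM}
\int_{U(R_0/2)}\frac{v^2}{r^2}\,dv_g\leq C\int_M(|dv|^2+v^2)\,dv_g\leq C_1Q_g(v)+C_2\int_Mv^2\,dv_g.
\end{equation}

Define a smooth function $\omega$ on $N$ by $\omega=0$ on $H(3\theta)$, $\omega=\frac\pi2$ outside $H(R/2)$, and
$$\omega=\frac\pi2\,\chi\Big(\frac{\ln(r/3\theta)}{\ln(R/6\theta)}\Big)\qquad\text{on }\{3\theta\leq r\leq R/2\}.$$
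On this last set we have $g_\theta=g$, $\rho=r$ and $a|d\omega|^2\leq\ep_\theta r^{-2}$, where $\ep_\theta:=a\pi^2/\ln^2(R/6\theta)$ tends to $0$ with $\theta$.

For $u\in C^\infty(N)$ put $u_1:=u\sin\omega$ and $u_2:=u\cos\omega$. Then $u_2\in C_c^\infty(H(R))$. The function $u_1$ is supported in $M\setminus U(3\theta)$, and we extend it by zero to $M$. By \eqref{ims},
$$Q_{g_\theta}(u)=Q_g(u_1)+Q_{g_\theta}(u_2)-a\int_N|d\omega|^2(u_1^2+u_2^2)\,dv_{g_\theta}.$$
We apply \eqref{hardyM} to $u_1$ and \eqref{key} to $u_2$. As soon as $\ep_\theta\leq\gamma$, this yields
\begin{equation}\label{split}
Q_{g_\theta}(u)\geq(1-C_1\ep_\theta)Q_g(u_1)-C_2\ep_\theta\int_Mu_1^2\,dv_g+\Lambda_n\|u_2\|_{L^p(g_\theta)}^2.
\end{equation}

\medskip
\noindent\textbf{Step 2: Conclusion.}
Let $0<\lambda<\mu_j(M,g)$. Choose $\tau>0$ such that
$$\nu:=\frac{\mu_j(M,g)}{1+\tau\Vol(M,g)^{2/n}}>\lambda.$$
Let $\theta$ be so small that $\ep_\theta\leq\gamma$, $(1-C_1\ep_\theta)\nu\geq\lambda$ and $C_2\ep_\theta\leq\lambda\tau$.

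Consider any metric $Vg_\theta$ of volume $1$ on $N$, so that $\|V\|_{L^{n/2}(g_\theta)}=1$. Let $\psi:M\to[0,1]$ be smooth, equal to $0$ on $U(2\theta)$ and to $1$ outside $U(3\theta)$. Then $W:=\psi V+\tau$ is a smooth positive function on $M$. Since $g_\theta=g$ on the support of $\psi$,
$$\|W\|_{L^{n/2}(g)}\leq1+\tau\Vol(M,g)^{2/n}.$$
The definition of $\mu_j(M,g)$ gives $\lambda_j(Wg)\geq\nu$. By Lemma \ref{minmax}, we have $Q_g(v)\geq\nu\int_MWv^2dv_g$ for all $v$ in a subspace $F\subset C^\infty(M)$ of codimension at most $j-1$.

The map $u\mapsto u_1$ is linear, so $\{u\in C^\infty(N):u_1\in F\}$ also has codimension at most $j-1$. For $u$ in this subspace, \eqref{split} and H\"older's inequality give
\begin{align*}
Q_{g_\theta}(u)&\geq\lambda\int_M(V+\tau)u_1^2\,dv_g-\lambda\tau\int_Mu_1^2\,dv_g+\Lambda_n\int_NVu_2^2\,dv_{g_\theta}\\
&\geq\min(\lambda,\Lambda_n)\int_NVu^2\,dv_{g_\theta}.
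\end{align*}
By Lemma \ref{minmax} again, $\lambda_j(Vg_\theta)\geq\min(\lambda,\Lambda_n)$. The conditions on $\theta$ do not involve $V$. Hence $\mu_j(N,g_\theta)\geq\min(\lambda,\Lambda_n)$ for all small $\theta$. Letting $\lambda$ tend to $\mu_j(M,g)$ proves Theorem \ref{principal}, and with it Theorem \ref{main}. \qed

\section{The constants $\Lambda^*_{n,k}$}\label{sec.constants}

\noindent In this complement we improve the constant by localizing more finely. Let $\mathbb H_c^{k+1}$ be the complete simply connected space of curvature $-c^2$, and put
$$\Lambda^*=\Lambda^*_{n,k}:=\inf_{c\in[0,1]}\mu(\mathbb H_c^{k+1}\times\mathbb S^m),$$
where $\mathbb S^m$ is the unit sphere and $\mu$ is defined with compactly supported functions. If $k\leq n-4$, or if $k=n-3$ and $n\leq6$, then $\Lambda^*_{n,k}$ equals the constant $\Lambda_{n,k}$ of \cite{ADH}; see \cite[Theorem 3.1]{AG}. We make no comparison in the remaining cases. The constant used in \cite{ES} is at most $\Lambda_{n,k}$, being an infimum over a larger set of solutions. Explicit lower bounds can be found in \cite{ADH2,ADH3}.

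\begin{thm}\label{better}
Under the assumptions of Theorem \ref{main}, $\sigma_j(N)\geq\min(\sigma_j(M),\Lambda^*_{n,k})$.
\end{thm}

\noindent\textbf{Proof:} By Theorem \ref{main} we may assume $\Lambda^*>0$. Let $\ep>0$. The numbers $L\geq1$ and $\eta>0$ will be chosen in Step 2.

\medskip
\noindent\textbf{Step 1: A slowly varying profile.}
Let $y(t):=\exp\int_0^t\chi(\eta z/2)\,dz$. Since $y'=y$ for large $t$, some primitive $s(t)$ of $y$ agrees with $y$ for large $t$. Define $\varphi_0:\R\to[1,\infty)$ by $\varphi_0(s(t))=y(t)$. Then $\varphi_0'=\chi(\eta t/2)$ and $|\varphi_0\varphi_0''|\leq\eta$. Moreover $\varphi_0$ is constant near $-\infty$ and is the identity near $+\infty$. So $\varphi(s):=\varphi_0(Ds)/D$ is a profile for $D$ large. For this profile $|\rho\rho''|\leq\eta$, whatever $\theta$ is.

\medskip
\noindent\textbf{Step 2: Comparison with the model spaces.}
Put $t:=\int_{-\theta}^rds/\rho(s)$. Choose smooth functions $\zeta_i(t)\geq0$, $i\geq0$, with
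$$\sum\zeta_i^2=1,\qquad\sum|d\zeta_i|_G^2\leq CL^{-2}\rho^{-2},$$
such that $\zeta_0$ is supported in $\{t\leq L\}$ and $\zeta_i$ in $\{|t-iL|\leq L\}$ for $i\geq1$. Let $\ell_i$ be the affine function of $r$ tangent to $\rho$ at $t=iL$, and let $c_i\in[0,1]$ be its slope. In particular $c_0=0$, and $\ell_0=\rho$ on $\{t\leq0\}$. We have $|d\rho'/dt|\leq\eta$, $|d\ln\rho/dt|\leq1$ and $dr/dt=\rho$. Hence, on the support of $\zeta_i$,
\begin{equation}\label{affine}
|\rho'-c_i|\leq\eta L,\qquad|\ell_i/\rho-1|\leq\eta L^2e^{2L}.
\end{equation}
We assume that the last bound is less than $\frac12$.

Cover $\{r\leq R_0\}\subset X$ by finitely many charts in which $b$ lies within a factor $1+\eta$ of $\xi^{k+1}$. We take each of them either contained in $\{r<-\frac12\}$, or equal to the product of a chart of $S^k$ with the coordinate $r>-1$. Let $\sum\alpha_l^2=1$ be a subordinate partition, independent of $\theta$ and $R$.

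Let $u\in C_c^\infty(H(R))$ and consider a piece $w=\zeta_i\alpha_lu\not\equiv0$. In the chart of $\alpha_l$, the function $\ell_i$ is affine with slope $c_i$; for charts of the first kind this holds because $i=0$. So $w$ can be viewed as a compactly supported function on
$$\big(\{\ell_i>0\}\times S^m,\ \bar G:=\xi^{k+1}+\ell_i^2\sigma^m\big).$$
The metric $\ell_i^{-2}\bar G$ is that of $\mathbb H_{c_i}^{k+1}\times\mathbb S^m$. By conformal invariance, $\Lambda^*\|w\|_{L^p(\bar G)}^2\leq Q_{\bar G}(w)$. Formula \eqref{firstorder} also holds for $\bar G$, with $\xi^{k+1},\ell_i,c_i$ in place of $b,\rho,\rho'$. Comparing the coefficients and the volume elements by \eqref{affine}, and using \eqref{lower} for the term $\Scal_b$, we obtain
$$\Lambda^*\|w\|_{L^p(G)}^2\leq Q_G(w)+(\delta+CR^2)E(w).$$
Here $\delta$ depends only on $n$, $k$, $L$, $\eta$, and tends to $0$ with $\eta$ when $L$ is fixed.

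On $H(R)$ we have $\sum_{i,l}|d(\zeta_i\alpha_l)|^2\leq\beta\rho^{-2}$, where $\beta:=CL^{-2}+C_\eta R^2$ and $C_\eta$ is independent of $\theta$ and $R$. Summing with \eqref{ims} gives
$$\Lambda^*\|u\|_{L^p(G)}^2\leq Q_G(u)+\big[a\beta+(\delta+CR^2)(1+\beta)\big]E(u).$$
We choose $L$ large, then $\eta$ small, then $R$ small, so that the bracket is at most $\ep$.

\medskip
\noindent\textbf{Step 3: Conclusion.}
After decreasing $R$, we deduce from \eqref{perturb} and \eqref{three} that
$$\Lambda^*\|u\|_{L^p(g_\theta)}^2+\ep\int\rho^{-2}u^2\,dv_{g_\theta}\leq Q_{g_\theta}(u)+3\ep E(u)\leq\Big(1+\frac{3\ep}{\kappa}\Big)Q_{g_\theta}(u).$$
Thus \eqref{key} holds with $\Lambda^*/(1+3\ep/\kappa)$ in place of $\Lambda_n$ and with some $\gamma>0$ independent of $\theta$. Section \ref{sec.proof} uses nothing else about these two constants. It remains to let $\ep$ tend to $0$. \qed

\end{document}
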